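\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\til}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\pal}[1]{|#1|_{\mathrm{pal}}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathcal P}

\begin{document}

\title{Palindromic languages that do not arise\\ from class $\P$ morphisms}
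\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hof, Knill and Simon (1995) asked whether every palindromic subshift generated
by a primitive morphism arises from a morphism in class $\P$. Labb\'e's
counterexample concerns one particular fixed point and leaves the question open
for languages. We show that the answer is negative on three letters, the
smallest possible number, even when a further morphic image is allowed. We also
show that it is positive for uniform morphisms and for morphisms with an
irreducible characteristic polynomial.
\end{abstract}

\section{Introduction}

\emph{Class $\P$} consists of the morphisms $\varphi:\alpha\mapsto pq_\alpha$
where $p$ and all the $q_\alpha$ are palindromes. The Fibonacci morphism
$a\mapsto ab$, $b\mapsto a$ is an example. Such a morphism turns a palindrome
$w$ into the palindrome $\varphi(w)p$. Hence the fixed points of primitive
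morphisms in class $\P$ are \emph{palindromic}: they contain arbitrarily long
palindromes. Hof, Knill and Simon \cite{HKS} used this to construct
Schr\"odinger operators with purely singular continuous spectrum, and they asked
whether every palindromic subshift generated by a primitive morphism arises in
this way. The question has been formalized in three ways, called Versions 1, 2
and 3 in \cite{LP}.

\begin{conjecture}\label{conj:1}
A palindromic fixed point of a primitive morphism is fixed by some morphism
$\varphi\neq\Id$ having a conjugate in class $\P$.
\end{conjecture}

Labb\'e \cite{Lab14} disproved this version with the ternary morphism
$a\mapsto aca$, $b\mapsto cab$, $c\mapsto b$. Harju, Vesti and Zamboni
\cite{HVZ} then observed that a shift of his word is fixed by a primitive
morphism in class $\P$, so that it does not answer the original question. That
question concerns the whole subshift, and it is expressed by the second version.

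\begin{conjecture}\label{conj:2}
A palindromic fixed point of a primitive morphism has the same language as some
primitive morphism in class $\P$.
\end{conjecture}

The third version comes from \cite{HVZ} and allows two morphisms.

\begin{conjecture}\label{conj:3}
A palindromic morphic image of a fixed point of a primitive morphism has the
same language as some word $\psi(\mathbf v)$, where $\mathbf v$ is fixed by a
primitive morphism $\varphi$ and both $\varphi$ and $\psi$ have a conjugate in
class $\P$.
\end{conjecture}

Conjecture~\ref{conj:2} holds for periodic words \cite{ABCD}, for marked
morphisms \cite{LP} and for codings of non-degenerate exchanges of three
intervals \cite{MPS}. Conjecture~\ref{conj:3} holds for words of finite defect
\cite{HVZ}. On two letters, Conjecture~\ref{conj:2} follows from a theorem of
Tan.

\begin{theorem}{\rm\cite{Tan}}\label{thm:tan}
If a primitive binary morphism $\varphi$ has a palindromic fixed point, then
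$\varphi^2$ has a conjugate in class $\P$.
\end{theorem}

In this article, we disprove all three conjectures with a single ternary
morphism (Theorem~\ref{thm:main}). The conclusion of Labb\'e's theorem holds for
\emph{every} word of its subshift. A binary coding shows that
Conjecture~\ref{conj:3} fails on two letters (Corollary~\ref{cor:binary}). The
obstruction is the palindromic length. Ambro\v{z}, Kadlec, Mas\'akov\'a and
Pelantov\'a \cite{AKMP} proved that it grows at most logarithmically for
primitive morphisms in class $\P$, whereas in our example it grows at least like
a power of the length. A second ternary morphism, which is injective, satisfies
Conjecture~\ref{conj:3} but not Conjecture~\ref{conj:2}
(Proposition~\ref{prop:injective}). The lack of such an example was noted in
\cite{LP}.

We then give a characterization of palindromic primitive morphisms that is valid
on every alphabet (Theorem~\ref{thm:mirror}). It implies
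Conjectures~\ref{conj:1} and~\ref{conj:2} when the characteristic polynomial is
irreducible (Theorem~\ref{thm:irreducible}), which settles a question from
\cite{Lab14}. It also implies Conjecture~\ref{conj:2} for uniform morphisms
(Theorem~\ref{thm:uniform}).

Section~\ref{sec:def} contains the definitions, Section~\ref{sec:counter} the
counterexamples and Section~\ref{sec:positive} the positive results.

\section{Definitions and notation}\label{sec:def}

\subsection{Combinatorics on words}

Alphabets are finite, positions are numbered from $0$, and $\varepsilon$ is the
empty word. The \emph{language} $\L(\bu)$ of an infinite word $\bu$ is its set
of factors. A factor $w$ is \emph{left special} if $\alpha w\in\L(\bu)$ for at
least two letters $\alpha$. The word $\bu$ is \emph{linearly recurrent} if, for
some constant $K$ and all $N$, each factor of length $KN$ contains all factors
of length $N$. This property is preserved by nonerasing morphisms. A linearly
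recurrent word that is not periodic is called \emph{aperiodic}, and so is its
language. Such a word is not eventually periodic, and it does not contain all
the powers of any nonempty word. A \emph{run} is a maximal block of equal
letters.

The reversal of $w$ is written $\til w$. The language of a linearly recurrent
palindromic word is closed under reversal. For $w\in\{0,1\}^*$, let $E(w)$ be
obtained from $\til w$ by exchanging $0$ and $1$. We call $w$ an
\emph{antipalindrome} if $E(w)=w$.

\subsection{Symmetric words}

As in \cite{Lab14}, a word is \emph{symmetric} if it is a product of two
palindromes, possibly empty. Equivalently, it is conjugate to its reversal.
Conjugates and powers of symmetric words are symmetric. A nonempty word $w$ is
symmetric exactly when the biinfinite word $\cdots www\cdots$ is invariant under
a reflection $i\mapsto 2r-i$ with $r\in\frac12\Z$. In this case $r$ is called a
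\emph{center}, and all of $r+\frac{|w|}{2}\Z$ consists of centers. If the
language of $www\cdots$ is closed under reversal, then $w$ is symmetric.

\subsection{Morphisms}

Two morphisms $\varphi$ and $\chi$ are \emph{conjugate} if there is a word $u$
such that $\varphi(\alpha)u=u\chi(\alpha)$ for all letters $\alpha$, or
$u\varphi(\alpha)=\chi(\alpha)u$ for all letters $\alpha$. The
\emph{mirror-image} $\til\varphi$ sends $\alpha$ to the reversal of
$\varphi(\alpha)$. A morphism is \emph{uniform} if all images of letters have
the same length. The \emph{stabilizer} $\Stab(\bu)$ is the monoid of morphisms
that fix $\bu$.

A morphism $\varphi:\A^*\to\A^*$ is \emph{primitive} if some power of its
incidence matrix is positive; we then always assume $|\A|\geq2$. Its language
$\L(\varphi)$ is the set of factors of the words $\varphi^n(\alpha)$. It is the
language of a linearly recurrent word \cite{DHS}, and of every fixed point of
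$\varphi$.

\begin{lemma}\label{lem:preserve}
A morphism having a conjugate in class $\P$ maps symmetric words to symmetric
words. So does a morphism that erases some letters and whose restriction to the
other letters has a conjugate in class $\P$.
\end{lemma}

\begin{proof}
Let $\chi:\alpha\mapsto pq_\alpha$ be in class $\P$, and let $u$ and
$v\neq\varepsilon$ be palindromes. Then $\chi(uv)$ is the product of the
palindromes $\chi(u)p$ and $p^{-1}\chi(v)$. If $\varphi$ is conjugate to $\chi$,
then the word $\varphi(w)$ is conjugate to $\chi(w)$. Finally, erasing letters
preserves palindromes.
\end{proof}

\subsection{Palindromic length}

The \emph{palindromic length} $\pal w$ is the least number of palindromes whose
product is $w$ \cite{FPZ}. Let $\PL_\bu(N)$ be the maximum of $\pal w$ over the
factors $w$ of $\bu$ of length $N$. The next proposition extends the logarithmic
bound of \cite{AKMP} to morphic images and to morphisms that need not be
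primitive.

\begin{proposition}\label{prop:upper}
Let $\bu$ be linearly recurrent and palindromic. Let $\varphi:\B^*\to\B^*$ and
$\psi:\B^*\to\A^*$ map symmetric words to symmetric words. Suppose that, for
some letter $e$, the words $\psi\varphi^n(e)$ all lie in $\L(\bu)$ and have
unbounded lengths. Then $\PL_\bu(N)=O(\log N)$.
\end{proposition}

\begin{proof}
If $\bu$ is periodic, its period is symmetric and $\PL_\bu$ is bounded. Assume
that $\bu$ is aperiodic. After discarding the letters that occur in no
$\varphi^n(e)$, we have $\psi\varphi^n(\beta)\in\L(\bu)$ for all $\beta\in\B$
and all $n$.

We first find a letter of exponential growth. Let $\B_0$ be the set of letters
$\beta$ for which $|\psi\varphi^n(\beta)|$ is bounded. Then
$\varphi(\B_0)\subseteq\B_0^*$. The tuple
$(\psi\varphi^n(\beta))_{\beta\in\B_0}$ takes finitely many values and
determines the next tuple. Hence the sequence $(\psi\varphi^n(u))_n$ is
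eventually periodic for every $u\in\B_0^*$.

Consider the graph on the nonempty set $\B\setminus\B_0$ with an edge
$\beta\to\beta'$ for each occurrence of $\beta'$ in $\varphi(\beta)$. Every
vertex has an outgoing edge. Choose a strongly connected component that no edge
leaves. If it is a simple cycle, then $\varphi^j(\beta)=u\beta v$ for some
$j\geq1$, some $\beta\notin\B_0$ and some $u,v\in\B_0^*$. Thus
\[
\psi\varphi^{r+jn}(\beta)=
\psi\varphi^{r+j(n-1)}(u)\cdots\psi\varphi^{r}(u)\;\psi\varphi^r(\beta)\;
\psi\varphi^{r}(v)\cdots\psi\varphi^{r+j(n-1)}(v).
\]
For some $r<j$ these words have unbounded lengths. They then contain all powers
of a nonempty word, which is impossible. So some vertex $\beta$ of the component
has two outgoing edges, and $\beta$ occurs twice in $\varphi^j(\beta)$ for some
$j$. Choosing $r$ with $\psi\varphi^r(\beta)\neq\varepsilon$, we get
\begin{equation}\label{eq:growth}
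|\psi\varphi^{r+jn}(\beta)|\geq 2^n\quad\text{for all }n.
\end{equation}

Let $B$ bound the lengths of the images of letters under $\varphi$ and $\psi$.
For every letter $\alpha$, the word $\psi\varphi^n(\alpha)$ is symmetric, and for
$n\geq1$ it is a product of at most $B$ words $\psi\varphi^{n-1}(\alpha')$. By
induction on $n$, its prefixes and suffixes have palindromic length at most
$B(2n+1)$, and its factors have palindromic length at most $2B(2n+1)$. By
\eqref{eq:growth} and linear recurrence, every factor of $\bu$ of length $N$
occurs in $\psi\varphi^n(\beta)$ for some $n=O(\log N)$.
\end{proof}

\section{The counterexample}\label{sec:counter}

Let $\A=\{a,b,c\}$ and fix an integer $k\geq4$. Define
\[
V=c\,b^{k-1}c\,a\,b\,a^k\,b\;c\,a^{k-1}c\,b\,a\,b^k\,a
\qquad\text{and}\qquad
\gamma:a\mapsto V,\quad b\mapsto\til V,\quad c\mapsto V\til V.
\]
The morphism $\gamma$ is primitive. Let $\bx_\gamma$ be its fixed point
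beginning with $c$. For $k=4$,
\[
\bx_\gamma=cbbbcabaaaabcaaacbabbbba\,abbbbabcaaacbaaaabacbbbc\cdots
\]
The value $k=4$ is enough for the following theorem. Larger values give a faster
growth of the palindromic length.

\begin{theorem}\label{thm:main}
The word $\bx_\gamma$ is palindromic and has the following properties.
\begin{enumerate}[\rm (i)]
\item Let $\varphi:\B^*\to\B^*$ and $\psi:\B^*\to\A^*$ map symmetric words to
symmetric words, and let $e\in\B$. If all the words $\psi\varphi^n(e)$ lie in
$\L(\bx_\gamma)$, then their lengths are bounded.
\item If $\by$ is any infinite word with $\L(\by)=\L(\bx_\gamma)$, then the
identity is the only element of $\Stab(\by)$ having a conjugate in class $\P$.
\end{enumerate}
In particular, $\bx_\gamma$ is a counterexample to Conjectures~\ref{conj:1},
\ref{conj:2} and~\ref{conj:3}.
\end{theorem}

By Theorem~\ref{thm:tan}, no binary fixed point has these properties.

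\subsection{$\bx_\gamma$ is palindromic}

We have $\gamma=g\circ h$, where
\[
h:a\mapsto0,\ b\mapsto1,\ c\mapsto01
\qquad\text{and}\qquad
g:0\mapsto V,\ 1\mapsto\til V.
\]
Consider the following three words of length $m=2k+6$:
\[
p=0\,1^k\,0101\,0^k\,1,\qquad
z_0=01\,0^k\,110\,1^k\,0,\qquad
z_1=1\,0^k\,100\,1^k\,01.
\]
They satisfy $E(p)=p$ and $E(z_0)=z_1$, and $z_e$ begins and ends with the
letter $e$. The word $V$ was chosen so that
\begin{align*}
h(V)&=h(c\,b^{k-1}c\,a\,b\,a^k\,b)\;h(c\,a^{k-1}c\,b\,a\,b^k\,a)=pz_0,\\
h(\til V)&=h(a\,b^k\,a\,b\,c\,a^{k-1}c)\;h(b\,a^k\,b\,a\,c\,b^{k-1}c)=pz_1.
\end{align*}
Thus $\zeta=h\circ g$ is the binary morphism $e\mapsto pz_e$. Up to conjugacy,
it belongs to a class known to generate antipalindromes \cite{Lab08,AMP}. The
word $\bt=h(\bx_\gamma)$ begins with $0$ and satisfies $\zeta(\bt)=\bt$ and
$g(\bt)=\bx_\gamma$. For $w=w_0\cdots w_{n-1}\in\{0,1\}^*$, put
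\[
\Phi(w)=\zeta(w)p=p\,z_{w_0}\,p\,z_{w_1}\,p\cdots p\,z_{w_{n-1}}\,p.
\]
If $w$ is a prefix of $\bt$, then so is $\Phi(w)$.

\begin{lemma}\label{lem:palindromic}
The word $\bx_\gamma$ is palindromic.
\end{lemma}

\begin{proof}
Since $E(\Phi(w))=\Phi(E(w))$, the prefixes $\Phi^n(\varepsilon)$ of $\bt$ are
antipalindromes. The reversal of $g(w)$ is $g(E(w))$, so the prefixes
$g(\Phi^n(\varepsilon))$ of $\bx_\gamma$ are palindromes.
\end{proof}

\subsection{The palindromic length of $\bx_\gamma$}

A position of a finite binary word $w$ is \emph{free} in $w$ if no occurrence of
an antipalindrome in $w$ covers it. We show that $\Phi$ multiplies free
positions, and that a palindrome of $\bx_\gamma$ accounts for only boundedly
many of them.

\begin{lemma}\label{lem:free}
If the position $j$ is free in $w$, then the corresponding block $z_{w_j}$
contains at least $2k-6$ positions that are free in $\Phi(w)$.
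\end{lemma}

\begin{proof}
Call an occurrence of a nonempty antipalindrome in $\Phi(w)$ \emph{central} if
it has the same midpoint as one of the displayed copies of $p$.

Suppose that a central antipalindrome meets the block $z_{w_j}$. By symmetry,
assume that it is centered on the copy of $p$ just before $z_{w_i}$, where
$i\leq j$. For $i\leq l\leq j$, its reflection matches the first letter of
$z_{w_l}$ with the last letter of $z_{w_{2i-1-l}}$. Hence
$w_l\neq w_{2i-1-l}$. So $w_{2i-1-j}\cdots w_j$ is an antipalindrome, which
contradicts the freeness of $j$.

We now consider the other antipalindromes. The sequence of run lengths of
$\Phi(w)$ is $1,R,T_{w_0},R,T_{w_1},\dots,R,1$, where
\[
R=(k,1,1,1,1,k),\qquad T_0=(1,1,1,k,2,1,k,2),\qquad T_1=(2,k,1,2,k,1,1,1).
\]
Here $R$ describes $p$ without its first and last letters, and $T_e$ describes
$1z_e0$. The midpoint of an antipalindrome lies between two runs. If their
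lengths differ, then its radius (half of its length) is at most the smaller one,
which is $1$ or $2$. If their lengths are equal, they are both $1$. Unless the
antipalindrome is central, the run lengths read from the midpoint are then $1,1$
on one side and $1,k$ on the other. So every noncentral antipalindrome has
radius at most $2$.

The block $z_{w_j}$ contains two runs of length $k$, each lying between a run of
length $1$ and a run of length $2$. In such a run, noncentral antipalindromes
can cover only one letter on the side of the run of length $1$, and two letters
on the other side. The remaining $k-3$ positions of each of the two runs are
free.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $w\in\{0,1\}^*$ and $g(w)=u'vu''$, where $v$ is a palindrome. In the
factorization $\Phi(w)=h(u')\,h(v)\,h(u'')\,p$, the factor $h(v)$ contains at
most $m$ positions that are free in $\Phi(w)$.
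\end{lemma}

\begin{proof}
Let $\bar h$ be the morphism $a\mapsto1$, $b\mapsto0$, $c\mapsto01$. For every
word $u$ we have $\bar h(u)=E(h(\til u))$. In particular,
$\bar h(V)=E(pz_1)=z_0p$ and $\bar h(\til V)=E(pz_0)=z_1p$. Therefore
\[
h(u')\,h(v)\,h(u'')\,p=\Phi(w)=p\,\bar h(u')\,\bar h(v)\,\bar h(u'').
\]
Since $|h(u')|=|\bar h(u')|$, the occurrence of $\bar h(v)=E(h(v))$ starts
exactly $m$ positions after that of $h(v)$. If $|h(v)|\leq m$, there is nothing
to prove. Otherwise the two occurrences overlap in a word $q$ of length
$|h(v)|-m$, which is a suffix of $h(v)$ and a prefix of $E(h(v))$. Thus
$E(q)=q$, and no position of $q$ is free.
\end{proof}

\begin{proposition}\label{prop:lower}
There is a constant $C>0$ such that, for all $N\geq1$,
\[
\PL_{\bx_\gamma}(N)\geq C N^{\theta},
\qquad\text{where}\qquad
\theta=\frac{\log(2k-6)}{\log(4k+12)}>0.
\]
\end{proposition}

\begin{proof}
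Note that $\zeta$ is uniform of length $2m=4k+12$ and that $|V|<2m$. We may
assume $N\geq2m$. Choose $n\geq0$ with $(2m)^{n+1}\leq N<(2m)^{n+2}$.

The word $0$ has a free position. By Lemma~\ref{lem:free}, so does each prefix
$\Phi^j(0)$ of $\bt$. Take $w=\Phi^j(0)$ with $|w|\geq N$, and let $e$ be the
letter at a free position of $w$. By Lemma~\ref{lem:free} and induction, the
occurrence of $\zeta^{n+1}(e)$ in $\Phi^{n+1}(w)$ that comes from this position
contains at least $(2k-6)^{n+1}$ free positions.

The prefix $g(\Phi^n(w))$ of $\bx_\gamma$ has length at least $N$. It contains
the corresponding occurrence of $g(\zeta^n(e))$, whose length is at most $N$.
Let $u$ be a factor of this prefix that has length $N$ and contains this
occurrence. Then $h(u)$ contains the above occurrence of $\zeta^{n+1}(e)$. We
apply Lemma~\ref{lem:transfer}, for the word $\Phi^n(w)$, to each palindrome in
a factorization of $u$. This gives
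\[
\pal u\geq\frac{(2k-6)^{n+1}}{m}\geq\frac{N^\theta}{m(2k-6)}.\qedhere
\]
\end{proof}

The exponent $\theta$ equals $1/2$ for $k=6$ and tends to $1$ as $k$ grows. The
existence of a uniformly recurrent palindromic word with $\PL(N)\geq C\sqrt N$
was one of the open problems of \cite{AKMP}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The word $\bx_\gamma$ is linearly recurrent, and it is palindromic by
Lemma~\ref{lem:palindromic}. Statement (i) follows by comparing
Propositions~\ref{prop:upper} and~\ref{prop:lower}. Together with
Lemma~\ref{lem:preserve}, it disproves Conjectures~\ref{conj:2}
and~\ref{conj:3}.

For (ii), let $\varphi\in\Stab(\by)$ have a conjugate in class $\P$. The words
$\varphi^n(\alpha)$ are factors of $\by$, so their lengths are bounded by (i).
Hence $\varphi$ has finitely many distinct powers, and some $\chi=\varphi^j$
with $j\geq1$ satisfies $\chi^2=\chi$. Let $\D$ be the set of letters erased by
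$\chi$. We have $\D\neq\A$ because $\chi(\by)=\by$. Let $\delta$ erase the
letters of $\D$ and fix the others, so that $\chi\delta=\chi$.

Let $\nu$ be the restriction of $\delta\chi$ to $(\A\setminus\D)^*$. It is
nonerasing, since $\chi\nu(\alpha)=\chi(\alpha)\neq\varepsilon$. It also
satisfies $\nu^2=\nu$, so it fixes every letter occurring in a word
$\nu(\alpha)$. As $\nu(\delta(\by))=\delta(\by)$, every letter of
$\A\setminus\D$ occurs in such a word. Thus $\nu=\Id$, that is,
$\chi(\alpha)\in\D^*\alpha\D^*$ for all $\alpha\notin\D$.

Since $\by=\chi(\delta(\by))$, the word that separates two consecutive letters
of $\by$ outside $\D$ depends only on these two letters. For each nonempty $\D$,
this is contradicted by two factors of $V$:
\[
\begin{array}{c|c|c|c|c}
\D&\{a\}\text{ or }\{a,c\}&\{b\}\text{ or }\{b,c\}&\{c\}&\{a,b\}\\ \hline
\text{factors}&bb,\ bab&aa,\ aba&ba,\ bca&ca^{k-1}c,\ cb^{k-1}c
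\end{array}
\]
So $\D$ is empty and $\varphi^j=\Id$. Then $\varphi$ permutes the letters and
fixes $\by$, whence $\varphi=\Id$.
\end{proof}

\begin{corollary}\label{cor:binary}
Let $\kappa:a\mapsto0$, $b\mapsto01$, $c\mapsto011$. The binary word
$\kappa(\bx_\gamma)$ is a counterexample to Conjecture~\ref{conj:3}.
\end{corollary}

\begin{proof}
This word is linearly recurrent, and it is palindromic because $\kappa$ is in
class $\P$. Let $q$ be one of the palindromes in a factorization of $\kappa(u)$,
and suppose that $q$ contains a $0$. The letters of $u$ whose image starts in
$q$ form a word $v\alpha$, where $\alpha$ is a letter. The part of $q$ from its
first $0$ to its last $0$ is a palindrome equal to $\kappa(v)0$, so $v$ is a
palindrome. Hence $\pal u\leq2\pal{\kappa(u)}$. By
Proposition~\ref{prop:lower}, $\PL_{\kappa(\bx_\gamma)}(N)$ is not $O(\log N)$.
We conclude with Lemma~\ref{lem:preserve} and Proposition~\ref{prop:upper}.
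\end{proof}

\subsection{An injective counterexample}

The morphism $\gamma$ is not injective, since $\gamma(c)=\gamma(ab)$. We now
disprove Conjecture~\ref{conj:2} with an injective ternary morphism, using a
different obstruction. Let $U=001011$ and define
\begin{gather*}
\tau:e\mapsto U^3\,0\,\til U^6\,e\,U^3\quad(e\in\{0,1\}),
\qquad\qquad \pi:0\mapsto b,\quad 1\mapsto a^3ca^3,\\
\sigma:a\mapsto\pi(U),\quad b\mapsto\pi(U^3\,0\,\til U^6\,0\,U^3),\quad
c\mapsto\pi(0\,\til U^6\,1).
\end{gather*}
Both $\tau$ and $\sigma$ are primitive, and $\sigma\circ\pi=\pi\circ\tau$. The
morphism $\pi$ is in class $\P$. So is $\tau$, with common palindrome
$U^30\til U^3$. Let $\bs=s_0s_1\cdots$ be the fixed point of $\tau$. Then
$\pi(\bs)$ is a palindromic fixed point of $\sigma$, and it satisfies
Conjecture~\ref{conj:3}.

\begin{lemma}\label{lem:powers}
There is no nonempty symmetric word $v$ with $v^6\in\L(\bs)$.
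\end{lemma}

\begin{proof}
We have
$\bs=U^3\,0\,\til U^6\,s_0\,U^6\,0\,\til U^6\,s_1\,U^6\cdots$, so that
$s_{74i+55}=s_i$. Call \emph{joints} the positions congruent to $18$ modulo
$37$. These are the positions outside the displayed powers of $U$ and $\til U$.
Those powers contain no palindrome of length $5$ or $6$. Up to exchanging $0$
and $1$, each joint is the middle of a factor $110100\,e\,001011$. The only
palindromes of length $5$ or $6$ in this factor are $00e00$ and, when $e=1$, two
occurrences of $010010$. Neither of the latter extends to a palindrome of length
$8$. Therefore $0^6$ and $1^6$ do not occur in $\bs$, and every palindrome of
length at least $7$ is centered at a joint.

Let $v$ be a shortest counterexample, so that $n=|v|\geq2$. Extend an occurrence
of $v^6$ to a biinfinite word of period $n$. This word has two centers $r$ and
$r+n/2$ within distance $n/2$ of the midpoint of the occurrence. Each is the
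midpoint of a palindrome of length at least $5n$ inside the occurrence, so both
are joints. Hence $74$ divides $n$, and the reflection $i\mapsto2r-i$ preserves
the class of $55$ modulo $74$. The letters of the occurrence at the positions of
this class therefore form a word $v'^{\,6}$, where $v'$ is symmetric of length
$n/74$. This word is a factor of $\bs$, which contradicts the choice of $v$.
\end{proof}

\begin{proposition}\label{prop:injective}
The morphism $\sigma$ is injective, and no primitive morphism having a conjugate
in class $\P$ has the language $\L(\sigma)$.
\end{proposition}

\begin{proof}
The morphism $\pi$ is injective, $U$ begins with $00$, and $0\til U$ begins with
$01$. If $w$ is not a power of $a$, then $\pi^{-1}\sigma(w)$ begins with
$U^i0\til U^6e$ for a unique pair $(i,e)$. The word $w$ then begins with $a^ic$
if $e=1$, and with $a^{i-3}b$ if $e=0$. By induction, $\sigma(w)$ determines
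$w$.

Suppose that $\varphi$ is primitive, has a conjugate in class $\P$, and has the
language $\L(\sigma)$. Since $11$ occurs in $\bs$, we have $a^6\in\L(\sigma)$.
Hence $\varphi^n(a)^6\in\L(\sigma)$ for all $n$. The word $\varphi^n(a)$ is
symmetric, and it contains $b$ when $n$ is large. Erasing $a$ and renaming $b,c$
as $0,1$, we contradict Lemma~\ref{lem:powers}.
\end{proof}

\section{Cases in which the conjectures hold}\label{sec:positive}

In this section, $\varphi:\A^*\to\A^*$ is primitive and $\L=\L(\varphi)$. Let
$\Omega$ be the set of biinfinite words whose factors all lie in $\L$, and let
$S$ be the shift. We use Moss\'e's recognizability theorem \cite{Mos} in the
following form \cite{BSTY}: if $\L$ is aperiodic, then every $\by\in\Omega$ can
be written in exactly one way as $\by=S^i\varphi(\bx)$ with $\bx\in\Omega$ and
$0\leq i<|\varphi(x_0)|$.

\subsection{A morphism and its mirror-image}

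Our main tool is the action of $\varphi$ on asymptotic orbits, a device that is
classical in the study of automorphisms of subshifts \cite{DDMP}.

\begin{theorem}\label{thm:mirror}
Assume that $\L$ is aperiodic. Then $\L$ is closed under reversal if and only if
there exist $j\geq1$, $m\geq0$, $f\in\{\varphi^j,\til\varphi^{\,j}\}$ and
$\bx\in\Omega$ such that
\[
\til f(\bx)=S^mf(\bx).
\]
In this case, $\L$ contains arbitrarily long palindromes if and only if it
contains a palindrome of length greater than $m$.
\end{theorem}

\begin{proof}
If the equality holds, then $\til\varphi^{\,j}(\bx)\in\Omega$. As $\bx$ contains
every word of $\L$, we get $\til\varphi^{\,j}(\L)\subseteq\L$. Thus $\L$
contains the reversals of all the words $\varphi^{jn}(\alpha)$, and it is closed
under reversal.

Conversely, let $\L$ be closed under reversal, so that $\L(\til\varphi)=\L$.
Call $\bx\in\Omega$ \emph{asymptotic} if some $\by\neq\bx$ in $\Omega$ satisfies
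$y_n=x_n$ for all large $n$. Such words exist by compactness, because $\L$ has
left special factors of every length.

We recall why they form finitely many orbits under $S$. There are $O(n)$ factors
of length $n$, so the number of left special factors of length $n$ is bounded
along a subsequence. Hence the set $\Lambda$ of right-infinite words whose
prefixes are all left special is finite. Every asymptotic word has a shift whose
right half lies in $\Lambda$. If some $\bu\in\Lambda$ were the right half of
infinitely many elements of $\Omega$, then $w\bu\in\Lambda$ for infinitely many
finite words $w$. Two of the words $w\bu$ would coincide and $\bu$ would be
periodic, which is impossible.

By Moss\'e's theorem, $\varphi$ is injective on $\Omega$ and on the set of its
orbits. It therefore permutes the asymptotic orbits, and so does $\til\varphi$.
For some $j\geq1$, both $\varphi^j$ and $\til\varphi^{\,j}$ fix each of these
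orbits. If $\bx$ is asymptotic, then $\varphi^j(\bx)$ and
$\til\varphi^{\,j}(\bx)$ are shifts of each other, as required.

For the last statement, let $p_n$ be the prefix of length $m$ of
$f(x_nx_{n+1}\cdots)$. Since $|f(\alpha)|=|\til f(\alpha)|$ for all letters, the
equality $\til f(\bx)=S^mf(\bx)$ gives
\begin{equation}\label{eq:cocycle}
f(w)\,p_{n'}=p_n\,\til f(w)\in\L
\qquad\text{whenever}\qquad w=x_n\cdots x_{n'-1}.
\end{equation}
Let $w$ be a palindrome with $|w|>m$. Then $\til f(w)$ is the reversal of
$f(w)$. By \eqref{eq:cocycle}, $p_n$ is a prefix of $f(w)$ and $p_{n'}$ is a
suffix of $\til f(w)$. So $p_{n'}=\til{p_n}$, and $f(w)p_{n'}$ is a palindrome
in $\L$. Iterating, we find for every $i$ a palindrome in $\L$ that begins with
$f^i(w)$.
\end{proof}

Class $\P$ corresponds to the case where $p_n$ does not depend on $n$. In the
next two subsections we control this dependence, keeping the notation of
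\eqref{eq:cocycle}.

\subsection{Irreducible characteristic polynomials}

\begin{theorem}\label{thm:irreducible}
Let $\L$ be closed under reversal. Suppose that no nonzero morphism
$\ell:\A^*\to(\Z,+)$ is bounded on $\L$. Then some power of $\varphi$ has a
conjugate in class $\P$.

The hypothesis on $\ell$ holds if no eigenvalue of the incidence matrix $M$ of
$\varphi$ is zero or a root of unity. In particular, it holds if the
characteristic polynomial of $M$ is irreducible over~$\mathbb Q$.
\end{theorem}

\begin{proof}
Suppose that $\ell\neq0$ is bounded on $\L$, and view it as a row vector. The
integer vectors $\ell M^n$ are bounded, so $\ell M^n(M^i-I)=0$ for some
$n\geq0$ and $i\geq1$. Thus $M$ has an eigenvalue that is zero or a root of
unity. As $M$ also has an eigenvalue greater than $1$, its characteristic
polynomial is reducible. This proves the last two assertions.

Now assume the hypothesis on $\ell$. The language $\L$ is aperiodic, since
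otherwise some $\ell\neq0$ would vanish on the period and be bounded on $\L$.
Apply Theorem~\ref{thm:mirror} and put $p=p_0$. We claim that
\begin{equation}\label{eq:conj}
f(w)\,p=p\,\til f(w)\qquad\text{for all }w\in\A^*.
\end{equation}
We use the Magnus embedding $\mu:\alpha\mapsto1+\alpha$ of $\A^*$ into the ring
of noncommutative power series $\Z\langle\!\langle\A\rangle\!\rangle$
\cite{Mag}. It is injective because the term of highest degree in $\mu(w)$ is
$w$. The maps
\[
F(w)=\mu(f(w))\qquad\text{and}\qquad G(w)=\mu(p)\,\mu(\til f(w))\,\mu(p)^{-1}
\]
are multiplicative, and their values have constant term $1$. Suppose that
$F\neq G$. Among the monomials that occur in some $F(w)-G(w)$, choose one of
least degree, and let $\ell(w)$ be its coefficient in $F(w)-G(w)$. The identity
\[
F(ww')-G(ww')=\bigl(F(w)-G(w)\bigr)F(w')+G(w)\bigl(F(w')-G(w')\bigr)
\]
and the minimality of the degree give $\ell(ww')=\ell(w)+\ell(w')$. So $\ell$ is
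a nonzero morphism to $(\Z,+)$. By \eqref{eq:cocycle}, it vanishes on
$x_n\cdots x_{n'-1}$ whenever $p_n=p_{n'}=p$. The word $p_n$ is determined by
$x_n\cdots x_{n+m-1}$, so the indices $n$ with $p_n=p$ occur with bounded gaps.
Hence $\ell$ is bounded on $\L$, a contradiction. Thus $F=G$, which proves
\eqref{eq:conj}.

The passage from \eqref{eq:conj} to class $\P$ is known \cite{Tan,LP}, and we
include it for completeness. For $|w|\geq m$, equation \eqref{eq:conj} shows
that $p$ is a prefix of $f(w)$ and a suffix of $\til f(\til w)$, the reversal of
$f(w)$. So $p$ is a palindrome. By \eqref{eq:conj} again, so is $f(\alpha)p$ for
every letter $\alpha$. Write $p=u\,d\,\til u$ with $|d|\leq1$, and define $\chi$
by $f(\alpha)u=u\chi(\alpha)$. Then $\chi(\alpha)d$ is a palindrome, so
$\chi(\alpha)=dq_\alpha$ for a palindrome $q_\alpha$. Moreover,
$\chi(\alpha)\,d\til u=d\til u\,\til f(\alpha)$. Thus $\chi$ is in class $\P$
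and is conjugate to both $f$ and $\til f$, one of which is $\varphi^j$.
\end{proof}

Conjugate primitive morphisms have the same language \cite{LP}, so
Conjectures~\ref{conj:1} and~\ref{conj:2} both hold under these hypotheses.
Neither type of eigenvalue can be allowed in Theorem~\ref{thm:irreducible}.
Indeed, Labb\'e's counterexample \cite{Lab14} is fixed by the two primitive
morphisms
\[
a\mapsto aca,\ b\mapsto cab,\ c\mapsto b
\qquad\text{and}\qquad
a\mapsto ac,\ b\mapsto acab,\ c\mapsto ab,
\]
whose characteristic polynomials are $(x-1)(x^2-2x-1)$ and $x(x^2-2x-1)$.

\subsection{Uniform morphisms}

\begin{theorem}\label{thm:uniform}
If $\varphi$ is uniform and $\L$ is closed under reversal, then $\L$ is the
language of a primitive morphism in class $\P$.
\end{theorem}

\begin{proof}
If $\L$ is periodic, its period $u$ is symmetric, and we map every letter to
$u$. Otherwise, apply Theorem~\ref{thm:mirror}, and let $\lambda$ be the common
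length of the words $f(\alpha)$. If $m\geq\lambda$, then $p_n$ determines
$f(x_n)$, and hence $p_{n+1}$ by \eqref{eq:cocycle}. The right half of $f(\bx)$
would then be eventually periodic. So $m<\lambda$, and \eqref{eq:cocycle} gives
\[
f(x_n)=p_nu_n\qquad\text{and}\qquad\til f(x_n)=u_np_{n+1}
\]
for some nonempty word $u_n$. These two words are reversals of each other. Thus
$u_n$ is a palindrome and $p_{n+1}=\til{p_n}$. If $p=p_0$ is a palindrome, then
$f$ is in class $\P$ and we are done.

Suppose that $p\neq\til p$. The sets $\A_0$ and $\A_1$ of the letters at even
and at odd positions of $\bx$ are then disjoint. There are nonempty palindromes
$q_\alpha$ such that $f(\alpha)=pq_\alpha$ on $\A_0$ and
$f(\alpha)=\til pq_\alpha$ on $\A_1$. Define
\[
\chi_0(\alpha)=\begin{cases}p\,q_\alpha\,\til p&\text{if }\alpha\in\A_0,\\
q_\alpha&\text{if }\alpha\in\A_1,\end{cases}
\qquad\quad
\chi_1(\alpha)=\begin{cases}q_\alpha&\text{if }\alpha\in\A_0,\\
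\til p\,q_\alpha\,p&\text{if }\alpha\in\A_1.\end{cases}
\]
Both $\chi_0(\bx)$ and $\chi_1(\bx)$ are shifts of $f(\bx)$. Hence every
composition $\chi$ of these two morphisms maps $\L$ into $\L$ and sends letters
to nonempty palindromes. If $\chi(\alpha)$ is a single letter, lying in $\A_i$,
then $|\chi_i\chi(\alpha)|\geq2$, and composing with $\chi_i$ shortens no image.
After at most $|\A|$ such steps, we obtain $\chi$ in class $\P$ with
$|\chi(\alpha)|\geq2$ for all $\alpha$. The words $\chi^n(\alpha)$ lie in $\L$
and their lengths tend to infinity. By linear recurrence, $\chi$ is primitive
and $\L(\chi)=\L$.
\end{proof}

\section{Conclusion}

The question of Hof, Knill and Simon has a negative answer in each of its three
versions. It was suggested in \cite{Lab14} that one might repair it by allowing
erasing morphisms whose nonerasing part has a conjugate in class $\P$. By
Lemma~\ref{lem:preserve} and Theorem~\ref{thm:main}, such morphisms do not
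generate $\L(\bx_\gamma)$ either. What remains true in general is
Theorem~\ref{thm:mirror}: long palindromes are produced by a map
$w\mapsto f(w)\til p$, but the word $p$ may depend on $w$ and need not be a
palindrome.

We leave three questions open. Can an injective ternary morphism violate
Conjecture~\ref{conj:3}? Does Conjecture~\ref{conj:2} hold for words of finite
defect? Can the language of a primitive morphism be closed under reversal and
contain only finitely many palindromes? Theorems~\ref{thm:irreducible}
and~\ref{thm:uniform} exclude the last possibility for morphisms with an
irreducible characteristic polynomial and for uniform morphisms.

\end{document}
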